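\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}

\title{Global regularity for autophoretic particles\\ at arbitrary P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the standard continuum model of a self-propelled catalytic particle in three dimensions. A solute is advected by a Stokes flow, which is driven by a slip velocity proportional to the surface gradient of the solute. We prove that the Cauchy problem has a unique global regular solution, with bounds uniform in time, for every P\'eclet number and for data of any size. The particle may have any smooth shape, and its mobility and activity may jump across curves, as they do on a Janus particle. When these coefficients are smooth, so is the solution. The proof shows that the supremum of the concentration controls a critical norm of the flow, of $\BMO^{-1}$ type, and then applies De Giorgi's method at the boundary.
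\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the global regularity problem for the system
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t c+\Pe\, u\cdot\nabla c=\Delta c,\qquad -\Delta u+\nabla p=0,\qquad \Div u=0 &\text{in } \R_+\times\Omega,\\
\partial_n c=A(x,c),\qquad u=M(x)\nabla_\Gamma c &\text{on } \R_+\times\Gamma.
\end{cases}
\end{equation}
Here $\Omega\subset\R^3$ is the exterior of a smooth, compact, connected surface $\Gamma$, and the normal $n$ points out of $\Omega$. The surface bounds a rigid particle which emits or absorbs a solute at the rate $A$, called the activity. The scalar $c$ is the concentration of the solute, measured from its value at infinity. Its tangential gradient $\nabla_\Gamma c$ makes the fluid slip along $\Gamma$, with mobility $M$. The parameter $\Pe>0$ is the P\'eclet number.

The equations are written in the frame of the particle. Its linear and angular velocities $V(t)$ and $\omega(t)$ are determined by the absence of external force and torque:
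\begin{equation}\label{eq:free}
u+V+\omega\times x\to0\quad\text{as }|x|\to\infty,\qquad \int_\Gamma T(u)n=\int_\Gamma x\times T(u)n=0,
\end{equation}
where $T(u)=\nabla u+\nabla u^{T}-pI$. We prescribe $c(0)=c_0$ and ask whether the concentration can develop a singularity.

The difficulty is that $u$ is one derivative rougher than $c$. Near a point of $\Gamma$, which we take as the origin, the transformation
\begin{equation}\label{eq:scaling}
c_r(t,x)=c(r^2t,rx),\qquad u_r(t,x)=r\,u(r^2t,rx)
\end{equation}
preserves the equations in the fluid and the slip law, with the same $\Pe$. Advection therefore does not weaken relative to diffusion at small scales. The $L^2$ energy is supercritical for \eqref{eq:scaling}, and the $L^\infty$ norm is exactly critical.

We allow discontinuous coefficients, since particles are commonly coated on only part of their surface. The activity is measurable in $x$ and Lipschitz in $c$, uniformly in $x$. The mobility has bounded variation. We assume that
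\begin{equation}\label{eq:hyp}
A_*:=\sup|A|<\infty,\qquad [M]:=\|M\|_{L^\infty(\Gamma)}+\sup_{x\in\Gamma,\ r>0}\frac{|\nabla_\Gamma M|(B_r(x))}{r}<\infty .
\end{equation}
The second condition holds for every piecewise $C^1$ mobility with jumps along finitely many $C^1$ arcs. Set
\[
\delta(x)=\min\{1,\operatorname{dist}(x,\Gamma)\},\qquad \ell(x)=\log\frac{2}{\delta(x)}.
\]
By a regular solution we mean a continuous, finite energy solution whose trace is bounded in $C^{3/4}(\Gamma)$ on bounded time intervals; see Definition \ref{def:reg}. Our main result is the following.

\begin{Thm}\label{thm:main}
Let $\Pe>0$ and assume \eqref{eq:hyp}. For every $c_0\in L^2(\Omega)\cap W^{1,\infty}(\Omega)$, the system \eqref{eq:main}--\eqref{eq:free} has a unique global regular solution. For all $t\ge0$,
\begin{gather}
\|c(t)\|_{L^\infty}\le\|c_0\|_{L^\infty}+C_0A_*,\qquad |V(t)|+|\omega(t)|\le C_0[M]\,\|c(t)\|_{L^\infty},\label{eq:thm1}\\
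|\nabla c(t,x)|\le C_1\,\ell(x)\qquad\text{in }\Omega.\label{eq:thm2}
\end{gather}
The constant $C_0$ depends only on $\Omega$, and $C_1$ is independent of $t$. For $t\ge1+\|c_0\|_{L^2}^{4/3}$, one can take $C_1$ to depend only on $\Omega$, $\Pe[M]$ and $A_*$.

If $M$ and $A$ are smooth, then $c$ and $u$ belong to $C^\infty((0,\infty)\times\overline\Omega)$.
\end{Thm}

The same estimates produce steady states.

\begin{Cor}\label{cor:steady}
Under \eqref{eq:hyp}, for every $\Pe>0$ the system has a time independent weak solution with $c\in L^6\cap L^\infty$, $\nabla c\in L^2$ and $|\nabla c|\le C\ell$.
\end{Cor}

We now compare these results with earlier work. The slip law is classical \cite{An}, and it underlies the theory of phoretic swimmers \cite{GLA}. When $\Pe=0$, the equation for $c$ decouples from the flow. Michelin, Lauga and Bartolo \cite{MLB} found that advection changes the picture: for $AM>0$, a uniform sphere starts to swim spontaneously once $\Pe$ passes a threshold. The dynamics near the threshold are analysed formally in \cite{Sc}. Steady Janus spheres are computed in \cite{ML} and studied asymptotically, as $\Pe\to\infty$, in \cite{YM}. At larger P\'eclet numbers, simulations of uniform particles and drops show chaotic motion \cite{KK,MM}. These works take the existence and regularity of solutions for granted. We know of no earlier large data regularity theorem for \eqref{eq:main}, even for the uniform sphere.

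The closest mathematical results concern critical divergence free drifts. Osada \cite{Os} proved H\"older estimates when the drift is the divergence of a bounded skew matrix. Seregin, Silvestre, \v{S}ver\'ak and Zlato\v{s} \cite{SSSZ}, and Friedlander and Vicol \cite{FV}, extended them to $L^\infty_t\BMO^{-1}_x$; see also \cite{QX}. In \cite{FV} this gives global regularity for active scalars whose velocity is obtained from the scalar by a first order Fourier multiplier. The passage from $L^\infty$ to H\"older continuity and then to smoothness is the scheme of Caffarelli and Vasseur \cite{CV} for the critical SQG equation, and we follow it too. Boundary results under Dirichlet conditions appear in \cite{CIN} for SQG, and in \cite{MP} for linear elliptic equations with form-bounded drifts.

In \eqref{eq:main}, the drift is most singular on $\Gamma$, where the solution does not vanish. The pointwise bound that follows from $c\in L^\infty$ is $|u|\le C/\delta$, which is not integrable, so a cancellation is needed. It can be seen in the half space $\{x_3>0\}$ with $M=1$. If $\tilde g$ is the harmonic extension of the boundary concentration $g$, and $\nabla'=(\partial_1,\partial_2)$, the Stokes flow is
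\[
u=\big(\partial_3(x_3\nabla'\tilde g),\ -\nabla'\cdot(x_3\nabla'\tilde g)\big),\qquad |x_3\nabla'\tilde g|\le C\|g\|_{L^\infty}.
\]
Thus $u$ is a derivative of a bounded field. This formula is not available on a curved surface, or when $M$ jumps and the slip is no longer a gradient.

The key step of the paper, carried out in Section \ref{S.prod}, is a substitute for it. For every field $F$ supported in a ball of radius $r\le1$ centred on $\Gamma$, we show that
\begin{equation}\label{eq:keyintro}
\Big|\int_\Omega u\cdot F\Big|\le C[M]\,\|c\|_{L^\infty(\Gamma)}\;r^{1/2}\|\nabla F\|_{L^{6/5}(\Omega)}.
\end{equation}
The field $F$ need not vanish on $\Gamma$, and the estimate is invariant under \eqref{eq:scaling}. To prove it, we use the reciprocal theorem to move the integral to $\Gamma$, and integrate by parts there. The resulting integral is split into a near part, estimated in a Sobolev norm, and a tail, estimated by decay. A splitting of this kind is used for fractional equations in the product estimates of Delgadino and Smith \cite{DS}.

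In Sections \ref{S.cacc}--\ref{S.log} we use \eqref{eq:keyintro} to prove a H\"older estimate on $\Gamma$. As in \cite{FV,SSSZ}, the derivative that falls on the solution is absorbed by the diffusion. The H\"older estimate makes the drift subcritical, and Section \ref{S.grad} turns this into a gradient bound. The solutions are constructed in Section \ref{S.proof}.

We close with some comments on the hypotheses. The logarithm in \eqref{eq:thm2} is the usual singularity of a single layer potential at a jump of its density, and it is present already for $\Pe=0$. Existence also covers the first order kinetics $A=-k(x)(1+\mathrm{Da}\,c)$ of \cite{ML}, where $k\ge0$ is bounded, $\mathrm{Da}>0$ and $1+\mathrm{Da}\,c_0\ge0$. Indeed, one may truncate the argument of $A$ to the interval $[-1/\mathrm{Da},\|c_0\|_{L^\infty}]$, and the maximum principle then keeps $c$ in this interval. On the other hand, our constant $C_1$ grows very rapidly with $\Pe$. We also use the smoothness of $\Gamma$ and the linearity of the Stokes equations in an essential way, so particles with edges and fluids with inertia are not covered.

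\section{Preliminaries}

\subsection{Notation}

We write $\Omega_r(x)=\Omega\cap B_r(x)$ and $\Omega^R=\Omega\cap B_R(0)$. The radius $R$ is always so large that $\Gamma\subset B_{R-2}(0)$. The norm of $C^0$ is the supremum norm, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. All constants may depend on $\Omega$.

For $\phi\in C_c^\infty(\R^3)$ and $1\le p<3$, the Sobolev and trace inequalities in the exterior domain read
\begin{equation}\label{eq:sob}
\|\phi\|_{3p/(3-p)}\le C\|\nabla\phi\|_p,\qquad \|\phi\|_{L^1(\Gamma)}\le C\|\nabla\phi\|_1 .
\end{equation}
Fix $r_0\in(0,1]$ such that, for $x\in\Gamma$ and $r\le r_0$, the sets $r^{-1}\Omega_r(x)$ are uniformly bi-Lipschitz images of a half ball. They then satisfy the Poincar\'e inequality with a uniform constant.

\subsection{The slip-driven Stokes problem}

We refer to \cite[Chapter V]{Ga} for the exterior Stokes problem. Let $\mathcal H$ be the space of divergence free fields $v\in L^6(\Omega)$ with $\nabla v\in L^2(\Omega)$ and $v=0$ on $\Gamma$. For $F\in C_c^\infty(\R^3;\R^3)$, let $v_F\in\mathcal H$ solve $-\Delta v_F+\nabla\pi=F$ in $\Omega$. It is smooth up to $\Gamma$, and
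\begin{equation}\label{eq:energyv}
\|\nabla v_F\|_2\le C\|F\|_{6/5}.
\end{equation}
Since $v_F$ is divergence free and vanishes on $\Gamma$, the field $\partial_nv_F$ is tangent to $\Gamma$.

Let $s$ be a smooth tangent field on $\Gamma$, and let $w$ be the Stokes flow which equals $s$ on $\Gamma$ and decays at infinity. Green's formula gives the reciprocal identity
\begin{equation}\label{eq:recip}
\int_\Omega w\cdot F=-\int_\Gamma s\cdot\partial_nv_F .
\end{equation}
Next, let $e_1,\dots,e_6$ be a basis of the rigid velocity fields, and let $w_i$ be the decaying Stokes flow equal to $e_i$ on $\Gamma$. The resistance matrix $\mathcal R_{ij}=\int_\Gamma e_i\cdot T(w_j)n$ is positive definite. By reciprocity, as in \cite{SS}, the flow with slip $s$ that satisfies \eqref{eq:free} is
\begin{equation}\label{eq:decomp}
u=w+\sum_{i}\xi_i(w_i-e_i),\qquad \sum_j\mathcal R_{ij}\xi_j=-\int_\Gamma s\cdot T(w_i)n,\qquad V+\omega\times x=\sum_i\xi_ie_i.
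\end{equation}

Formulas \eqref{eq:recip}, for $F\in C_c^\infty(\Omega)$, and \eqref{eq:decomp} make sense for any tangential distribution $s$. They define the usual very weak solution, which is a smooth Stokes flow inside $\Omega$. Its components are biharmonic, so
\begin{equation}\label{eq:mean}
w(x)=\int w(y)\,\rho^{-3}\psi\Big(\frac{y-x}{\rho}\Big)\,dy,\qquad \rho=\frac{\delta(x)}2,
\end{equation}
where $\psi\in C_c^\infty(B_1)$ is a fixed radial function with $\int\psi=1$ and $\int|y|^2\psi=0$. In particular, convergence of slips as distributions implies pointwise convergence of the flows.

\begin{Def}
For $g\in C(\Gamma)$, the slip $M\nabla_\Gamma g$ is the distribution which acts on smooth tangent fields by
\[
\langle M\nabla_\Gamma g,\varphi\rangle=-\int_\Gamma g\,\Div_\Gamma(M\varphi).
\]
Here $\Div_\Gamma(M\varphi)$ is a finite measure. We denote the corresponding flow \eqref{eq:decomp} by $u[g]$.
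\end{Def}

\subsection{The linear equation}

Most of our estimates concern the linear problem
\begin{equation}\label{eq:lin}
\partial_tc+b\cdot\nabla c-\Delta c=q\quad\text{in }\Omega,\qquad \partial_nc=a\quad\text{on }\Gamma .
\end{equation}
The source $q$ is zero unless it is mentioned.

\begin{Def}
A measurable drift $b=b_0+\varpi(t)\times x$ is \emph{admissible} if $\varpi$ and $\delta^{1/4}b_0$ are bounded on bounded time intervals, and $\int_\Omega b(t)\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(\R^3)$. It is \emph{$K$-critical} if, in addition,
\begin{equation}\label{eq:crit}
\Big|\int_\Omega b(t)\cdot F\Big|\le Kr^{1/2}\|\nabla F\|_{6/5}
\end{equation}
for all $t$, all $x_0\in\Gamma$, all $r\le1$ and all $F\in C_c^\infty(B_r(x_0);\R^3)$.
\end{Def}

By density, \eqref{eq:crit} extends to fields $F\in H^1(\Omega)$ which vanish outside a compact subset of $B_r(x_0)$.

A weak solution of \eqref{eq:lin} is a function $c\in L^\infty_tL^2_x\cap L^2_tH^1_x$, locally in time, such that for all $\phi\in C_c^\infty(\R^3)$,
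\[
\frac{d}{dt}\int_\Omega c\,\phi+\int_\Omega(\nabla c\cdot\nabla\phi+\phi\, b\cdot\nabla c)=\int_\Omega q\phi+\int_\Gamma a\phi .
\]
An admissible drift lies in $L^\infty_tL^{7/2}_x$ on bounded sets, so the classical variational theory applies \cite[Chapter III]{LSU}. Weak solutions are continuous in time with values in $L^2(\Omega^R)$. If $q=0$, $\eta\in C_c^\infty(\R^3)$, and $\Phi\in C^{1,1}(\R)$ is piecewise $C^2$, then
\begin{equation}\label{eq:energy}
\frac d{dt}\int_\Omega\eta^2\Phi(c)+\int_\Omega\eta^2\Phi''(c)|\nabla c|^2=\int_\Omega\big(\Phi(c)\,b-\nabla\Phi(c)\big)\cdot\nabla\eta^2+\int_\Gamma\eta^2\Phi'(c)\,a .
\end{equation}
The rotation $\varpi\times x$ drops out when $\eta$ is radial. Hence we may let $\eta\to1$ whenever $\Phi(0)=\Phi'(0)=0$, and the resulting identity does not contain $b$. This gives uniqueness. For $c_0\in L^2$ and bounded $a$, existence follows by solving in $\Omega^R$, with a Dirichlet condition on $\partial B_R$, and letting $R\to\infty$.

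Let $S(t,s)$ be the solution operator for $a=0$. It is a contraction in every $L^p$. Nash's argument \cite{Na} uses only \eqref{eq:sob} and the global form of \eqref{eq:energy}, for the equation and its adjoint. It gives
\begin{equation}\label{eq:nash}
\|S(t,s)\phi\|_\infty\le C(t-s)^{-3/(2p)}\|\phi\|_p,\qquad p=1,2,
\end{equation}
with $C$ independent of $b$.

\begin{Def}\label{def:reg}
A \emph{regular solution} of \eqref{eq:main}--\eqref{eq:free} is a continuous function $c$ on $[0,\infty)\times\overline\Omega$ with the following properties. Its trace $g$ is bounded in $C^{3/4}(\Gamma)$ on bounded time intervals, and $c$ is a weak solution of \eqref{eq:lin} with $b=\Pe\,u[g]$ and $a=A(x,g)$.
\end{Def}

Proposition \ref{prop:flow} shows that this drift is admissible.

\section{Product Estimates}\label{S.prod}

In the local balance \eqref{eq:energy}, the drift is paired with the field $\Phi(c)\nabla\eta^2$, and the dissipation controls one derivative of this field. The aim of this section is to bound such pairings by the supremum of the boundary concentration. The result is Proposition \ref{prop:flow}.

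\subsection{Classical auxiliary results}

The first tool is local regularity for the Stokes system near a no-slip wall.

\begin{Thm}\label{thm:stokes}
Let $y\in\Gamma$ and $\rho\le32+\operatorname{diam}\Gamma$. Suppose that $v\in\mathcal H$ solves $-\Delta v+\nabla\pi=F$ in $\Omega_{2\rho}(y)$. Then
\begin{equation}\label{eq:st1}
\sum_{j=1}^3\rho^{j-3}\|\nabla^jv\|_{L^{6/5}(\Omega_\rho(y))}\le C\big(\rho^{-1}\|\nabla v\|_{L^2}+\rho^{-1}\|F\|_{L^{6/5}}+\|\nabla F\|_{L^{6/5}}\big),
\end{equation}
where the norms on the right are taken over $\Omega_{2\rho}(y)$. If $F=0$ there, then
\begin{equation}\label{eq:st2}
\sup_{\Omega_\rho(y)}\big(\rho|\nabla v|+\rho^2|\nabla^2v|\big)\le C\rho^{-1/2}\|\nabla v\|_{L^2(\Omega_{2\rho}(y))}.
\end{equation}
\end{Thm}

These are the rescaled local estimates of \cite[Sections IV.4--IV.5]{Ga}. The pressure is removed from the right side by subtracting its mean and bounding it by $\|\nabla\pi\|_{H^{-1}}$. The constants are uniform for small $\rho$ because dilation flattens $\Gamma$, and the remaining radii are handled by a covering.

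The second tool is the only place where the Morrey condition in \eqref{eq:hyp} is used at all scales at once.

\begin{Lem}\label{lem:MZ}
For every smooth tangent field $\varphi$,
\[
\int_\Gamma|\Div_\Gamma(M\varphi)|\le C[M]\,\|\varphi\|_{W^{1,1}(\Gamma)}.
\]
\end{Lem}

\begin{proof}
A positive measure $\nu$ on $\R^2$ with $\nu(B_r(x))\le r$ for all $x$ and $r$ satisfies $\int|\phi|\,d\nu\le C\int|\nabla\phi|$ for $\phi\in C_c^\infty(\R^2)$; see \cite{MZ}. Apply this in charts to the measure $|\nabla_\Gamma M|$, and use the product rule.
\end{proof}

\subsection{A regularity trade-off at the boundary}

\begin{Lem}\label{lem:key}
Let $M$ and $g$ be smooth, and let $w$ be the decaying Stokes flow with boundary value $M\nabla_\Gamma g$. For $\sigma\in[0,1)$, $x_0\in\Gamma$, $r\le2$ and $F\in C_c^\infty(B_r(x_0);\R^3)$,
\[
\Big|\int_\Omega w\cdot F\Big|\le C[M]\,\|g\|_{C^\sigma(\Gamma)}\,r^{\sigma+1/2}\|\nabla F\|_{6/5}.
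\]
\end{Lem}

\begin{proof}
Write $v=v_F$, $\varphi=\partial_nv$ and $N=\|\nabla F\|_{6/5}$. By \eqref{eq:sob} we have $\|F\|_2\le CN$. H\"older's inequality and \eqref{eq:energyv} then give
\begin{equation}\label{eq:Fnorms}
\|F\|_{6/5}+\|\nabla v\|_2\le CrN,\qquad \|F\|_1\le Cr^{3/2}N .
\end{equation}
Since $\varphi$ is tangent, we may integrate by parts in \eqref{eq:recip} to obtain
\begin{equation}\label{eq:ibp}
\int_\Omega w\cdot F=\int_\Gamma\big(g-g(x_0)\big)\Div_\Gamma(M\varphi).
\end{equation}

We first estimate the part near $x_0$. Let $\zeta\in C_c^\infty(B_{16r}(x_0))$ equal $1$ on $B_{8r}(x_0)$, with $|\nabla^j\zeta|\le Cr^{-j}$. Apply Lemma \ref{lem:MZ} to $\zeta\varphi$, and the trace inequality to $\zeta\nabla v$ and its gradient. Together with H\"older's inequality, \eqref{eq:st1} and \eqref{eq:Fnorms}, this yields
\begin{equation}\label{eq:near}
\int_{\Gamma\cap B_{8r}(x_0)}|\Div_\Gamma(M\varphi)|\le C[M]\sum_{j=1}^3r^{j-3}\|\nabla^jv\|_{L^1(\Omega_{16r}(x_0))}\le C[M]\,r^{1/2}N .
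\end{equation}
For the rest of $\Gamma$ we need the decay of $v$.

\begin{Claim}\label{cl:decay}
If $y\in\Gamma$ and $\rho=|y-x_0|\ge8r$, then
\[
\rho|\nabla v(y)|+\rho^2|\nabla^2v(y)|\le C(r/\rho)^2r^{1/2}N.
\]
\end{Claim}

\begin{proof}[Proof of Claim \ref{cl:decay}]
Let $G$ be a matrix field supported in $\Omega_{\rho/2}(y)$, with $\|G\|_2=1$. Define $\tilde v\in\mathcal H$ by requiring $\int\nabla\tilde v:\nabla\phi=\int G:\nabla\phi$ for all $\phi\in\mathcal H$. Then $\|\nabla\tilde v\|_2\le1$, and $\tilde v$ solves the homogeneous Stokes system in $\Omega_{\rho/2}(x_0)$.

By \eqref{eq:st2}, we have $|\nabla\tilde v|\le C\rho^{-3/2}$ in $\Omega_{2r}(x_0)$. Since $\tilde v$ vanishes on $\Gamma$, it follows that $|\tilde v|\le Cr\rho^{-3/2}$ in $\Omega_r(x_0)$. Therefore
\[
\int_\Omega G:\nabla v=\int_\Omega\nabla\tilde v:\nabla v=\int_\Omega F\cdot\tilde v\le Cr\rho^{-3/2}\|F\|_1 .
\]
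Taking the supremum over $G$ gives $\|\nabla v\|_{L^2(\Omega_{\rho/2}(y))}\le Cr^{5/2}\rho^{-3/2}N$. As $F$ vanishes in $\Omega_{\rho/2}(y)$, a second use of \eqref{eq:st2} proves the claim.
\end{proof}

For $\rho\ge8r$, let $\Gamma_\rho=\{y\in\Gamma:\rho\le|y-x_0|<2\rho\}$. This set has area at most $C\rho^2$, and $\int_{\Gamma_\rho}|\nabla_\Gamma M|\le2[M]\rho$. It is empty if $\rho>\operatorname{diam}\Gamma$. Hence
\begin{equation}\label{eq:far}
\int_{\Gamma_\rho}|\Div_\Gamma(M\varphi)|\le C[M]\sup_{\Gamma_\rho}\big(\rho|\nabla v|+\rho^2|\nabla^2v|\big)\le C[M](r/\rho)^2r^{1/2}N .
\end{equation}
Finally, $|g(y)-g(x_0)|\le2\|g\|_{C^\sigma}|y-x_0|^\sigma$. Inserting \eqref{eq:near} and \eqref{eq:far}, with $\rho=2^kr$, into \eqref{eq:ibp}, we find
\[
\Big|\int_\Omega w\cdot F\Big|\le C[M]\,\|g\|_{C^\sigma}\,r^{\sigma+1/2}N\Big(1+\sum_{k\ge3}2^{k(\sigma-2)}\Big).\qedhere
\]
\end{proof}

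\subsection{Bounds on the flow}

\begin{Prop}\label{prop:flow}
Assume $[M]<\infty$. Let $\sigma\in[0,1)$ and $g\in C^{3/4}(\Gamma)\cap C^\sigma(\Gamma)$. Then $u=u[g]$ satisfies
\begin{equation}\label{eq:point}
|V|+|\omega|\le C[M]\,\|g\|_{L^\infty},\qquad |u(x)+\omega\times x|\le C[M]\,\|g\|_{C^\sigma}\,\delta(x)^{\sigma-1}.
\end{equation}
Moreover, $u$ is admissible and $K$-critical, with $K=C[M]\,\|g\|_{L^\infty}$.
\end{Prop}

\begin{proof}
Suppose first that $M$ and $g$ are smooth. Lemma \ref{lem:MZ}, applied to the tangential part of $T(w_i)n$, gives $|\xi|\le C[M]\|g\|_{L^\infty}$ in \eqref{eq:decomp}. This is the first bound.

The fields $w_i$ are bounded. By \eqref{eq:Fnorms}, the terms $\xi_i(w_i-e_i)$ contribute at most $C|\xi|r^{3/2}\|\nabla F\|_{6/5}$ to the left side of \eqref{eq:crit}. Thus \eqref{eq:crit} follows from Lemma \ref{lem:key} with $\sigma=0$.

It remains to bound $w(x)$. Let $F$ be a unit vector times the kernel in \eqref{eq:mean}. If $\delta(x)<1$, then $F$ is supported in a ball of radius $2\delta(x)$ centred on $\Gamma$, and $\|\nabla F\|_{6/5}\le C\delta(x)^{-3/2}$. Lemma \ref{lem:key} gives the required bound. If $\delta(x)=1$, then $F$ vanishes within distance $1/2$ of $\Gamma$. In this case \eqref{eq:energyv} and \eqref{eq:st2} bound $\partial_nv_F$ in $C^1(\Gamma)$, and we conclude by \eqref{eq:ibp} and Lemma \ref{lem:MZ}. Since $u$ is divergence free and tangent to $\Gamma$, it is admissible.

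In general, mollify $M$ and $g$ in charts. Mollification is an average of translations, so $[M_k]\le C[M]$ and $\|g_k\|_{C^{\sigma'}}\le C\|g\|_{C^{\sigma'}}$ for $\sigma'\in\{0,\sigma,3/4\}$. We have $g_k\to g$ uniformly, and $\Div_\Gamma(M_k\varphi)\to\Div_\Gamma(M\varphi)$ weakly as measures. Hence the slips converge as distributions, and the flows converge pointwise. On bounded sets the flows are dominated by $C\delta^{-1/4}$, so all the assertions pass to the limit.
\end{proof}

\section{A Caccioppoli Inequality at the Boundary}\label{S.cacc}

The nonlinearity sees only the trace of $c$, so we need H\"older estimates only at points of $\Gamma$. We begin with zero flux, and rescale to the unit ball.

\begin{Def}
Let $\tau\in(0,1]$. The set $\mathcal S(K,\tau)$ consists of the functions
\[
\theta(t,x)=\alpha_1\,c(t_1+r^2t,\,x_0+rx)+\alpha_2,\qquad 0\le t\le\tau .
\]
Here $\alpha_1,\alpha_2\in\R$, $x_0\in\Gamma$, $r\le r_0$, and $c$ is a weak solution of \eqref{eq:lin} on $[t_1,t_1+\tau r^2]$ with $a=0$ and a $K$-critical drift. We write $U=r^{-1}(\Omega-x_0)$ and $U_\rho=U\cap B_\rho(0)$.
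\end{Def}

The Sobolev inequality in \eqref{eq:sob} holds in $U$ with the same constant. The drift, rescaled as in \eqref{eq:scaling}, satisfies $|\int_Ub\cdot F|\le K\|\nabla F\|_{L^{6/5}(U)}$ for $F$ supported in $B_1$. Consequently, for $\theta\in\mathcal S(K,\tau)$, $\eta\in C_c^\infty(B_1)$ and $\Phi(\theta)\in L^2_tH^1(U_1)$, identity \eqref{eq:energy} implies
\begin{equation}\label{eq:local}
\frac d{dt}\int_U\eta^2\Phi(\theta)+\int_U\eta^2\Phi''(\theta)|\nabla\theta|^2\le\int_U|\nabla\eta^2||\nabla\Phi(\theta)|+K\big\|\nabla\big(\Phi(\theta)\nabla\eta^2\big)\big\|_{L^{6/5}(U)} .
\end{equation}

\begin{Lem}\label{lem:cacc}
Let $\theta\in\mathcal S(K,\tau)$ satisfy $\theta\le1$ in $(0,\tau)\times U_1$, and let $f=(\theta-k)_+$ with $k\ge0$. Let $\eta\in C_c^\infty(B_\rho)$, where $\rho\le1$, satisfy $0\le\eta\le1$, $|\nabla\eta|\le N$ and $|\nabla^2\eta|\le N^2$. Then
\[
\frac d{dt}\int_U\eta^2f^2+\frac12\int_U|\nabla(\eta f)|^2\le C(1+K^2)N^2\,\big|\{f(t)>0\}\cap U_\rho\big|^{2/3}.
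\]
\end{Lem}

\begin{proof}
Take $\Phi(\theta)=f^2$ in \eqref{eq:local}, and put $E=\{f(t)>0\}\cap U_\rho$. Since $0\le f\le1$ in $U_1$, H\"older's inequality gives
\begin{align*}
\int_U|\nabla\eta^2||\nabla f^2|&\le4N\|\eta\nabla f\|_{L^2}|E|^{1/2},\\
\|\nabla(f^2\nabla\eta^2)\|_{L^{6/5}}&\le CN\|\eta\nabla f\|_{L^2}|E|^{1/3}+CN^2|E|^{5/6}.
\end{align*}
By Young's inequality and $|E|\le|B_1|$, the right side of \eqref{eq:local} is at most
\[
\|\eta\nabla f\|_{L^2}^2+C(1+K^2)N^2|E|^{2/3}.
\]
The dissipation equals $2\|\eta\nabla f\|_{L^2}^2$, and $\frac12\|\nabla(\eta f)\|_{L^2}^2\le\|\eta\nabla f\|_{L^2}^2+N^2|E|$. The lemma follows.
\end{proof}

\section{Oscillation Reduction}\label{S.osc}

We run De Giorgi's iteration twice. The first iteration is global in space and does not see the drift. It provides the $L^\infty$ bound, and it will later let us treat the flux as a perturbation. The second is local and rests on Lemma \ref{lem:cacc}.

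\begin{Lem}\label{lem:Linf}
There is a constant $C_0$, depending only on $\Omega$, with the following property. If $c$ solves \eqref{eq:lin} with an admissible drift and $|a|\le A_*$, then for $s<t$,
\[
\|c(t)-S(t,s)c(s)\|_\infty\le C_0A_*\min\{(t-s)^{1/4},1\}.
\]
\end{Lem}

\begin{proof}
The function $z=c-S(\cdot,s)c(s)$ has flux $a$ and vanishes at time $s$. Let $\Sigma=(s,t)\times\Gamma$. For $k\ge0$, put $f=(z-k)_+$ and let $m(k)$ be the measure of $\{z>k\}\cap\Sigma$. By \eqref{eq:sob} and interpolation,
\[
\int_\Gamma f^{8/3}\le C\|\nabla f\|_2\|f\|_{10/3}^{5/3}\le C\|\nabla f\|_2^2\|f\|_2^{2/3}.
\]
Combining this with the global form of \eqref{eq:energy}, we obtain
\[
\|f\|_{L^{8/3}(\Sigma)}^2\le C\Big(\sup_{(s,t)}\|f\|_2^2+\int_s^t\|\nabla f\|_2^2\Big)\le CA_*\int_\Sigma f\le CA_*\|f\|_{L^{8/3}(\Sigma)}\,m(k)^{5/8}.
\]
Hence
\[
m(k')\le\Big(\frac{CA_*}{k'-k}\Big)^{8/3}m(k)^{5/3}\qquad\text{for } k'>k.
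\]
Stampacchia's lemma \cite[Lemma II.B.1]{KS} gives $m(k)=0$ for $k=CA_*|\Sigma|^{1/4}$. For this $k$, the energy inequality above forces $f=0$ in $\Omega$. The same argument applies to $-z$, so $|z(t)|\le CA_*(t-s)^{1/4}$.

For the uniform bound, write $z=\sum_{j\ge0}z_j$, where $z_j$ is generated by the restriction of $a$ to the times in $(t-j-1,t-j)\cap(s,t)$. We have just shown that $|z_0(t)|\le CA_*$. Letting $\Phi$ approximate the absolute value in \eqref{eq:energy} gives $\|z_j(t-j)\|_1\le|\Gamma|A_*$. Thus $|z_j(t)|\le CA_*j^{-3/2}$ for $j\ge1$, by \eqref{eq:nash}, and the series converges.
\end{proof}

\begin{Prop}\label{prop:small}
There is $\epsilon_0=\epsilon_0(K,\tau)>0$ with the following property. If $\theta\in\mathcal S(K,\tau)$ satisfies $\theta\le1$ in $(0,\tau)\times U_1$ and
\[
\big|\{\theta>0\}\cap\big((0,\tau)\times U_{1/2}\big)\big|\le\epsilon_0,
\]
then $\theta\le1/2$ in $(\tau/2,\tau)\times U_{1/4}$.
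\end{Prop}

\begin{proof}
For $j\ge0$ we introduce:
\begin{itemize}
\item Levels $k_j=\frac12(1-2^{-j})$, times $t_j=\frac\tau2(1-2^{-j})$ and radii $\rho_j=\frac14(1+2^{-j})$.
\item Cutoffs $\eta_j\in C_c^\infty(B_{\rho_j})$, equal to $1$ on $B_{\rho_{j+1}}$, as in Lemma \ref{lem:cacc} with $N=C2^j$.
\item Truncations $f_j=\eta_j(\theta-k_j)_+$ and sets $E_j(t)=\{\theta(t)>k_j\}\cap U_{\rho_j}$.
\item The quantities $Y_j=\int_{t_j}^\tau|E_j(t)|^{2/3}\,dt$.
\end{itemize}
Integrate Lemma \ref{lem:cacc} from an initial time in $(t_j,t_{j+1})$, and average over that time. Since $\int f_j^2\le|E_j|\le C|E_j|^{2/3}$, the Sobolev inequality gives
\[
\sup_{(t_{j+1},\tau)}\|f_j\|_{L^2}^2+\int_{t_{j+1}}^\tau\|f_j\|_{L^6}^2\,dt\le C(K,\tau)\,4^jY_j .
\]
On $E_{j+1}$ we have $f_j\ge2^{-j-2}$. Using Chebyshev's inequality once in $L^6$ and once in $L^2$,
\[
|E_{j+1}|^{2/3}\le C\,4^j\|f_j\|_{L^6}^2\big(4^j\|f_j\|_{L^2}^2\big)^{1/3}.
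\]
It follows that $Y_{j+1}\le C(K,\tau)^{j+1}Y_j^{4/3}$. By H\"older's inequality, $Y_0\le\epsilon_0^{2/3}$. Hence $Y_j\to0$ if $\epsilon_0$ is small enough.
\end{proof}

\section{A Logarithmic Inequality}\label{S.log}

To apply Proposition \ref{prop:small}, we must show that a solution is rarely close to one of its two extremes. We use the logarithm of the solution, following Nash \cite{Na} and Moser \cite{Mo}. The drift produces an error comparable to the range of the logarithm. This error is harmless on a short time interval, which is the reason for the parameter $\tau$.

\begin{Lem}\label{lem:log}
There are constants $\tau\in(0,1]$ and $C$, depending on $K$, with the following property. Let $\theta\in\mathcal S(K,\tau)$ satisfy $0\le\theta\le1$ in $(0,\tau)\times U_1$ and
\[
|\{\theta(0)\ge1/2\}\cap U_{1/4}|\ge\tfrac12|U_{1/4}|.
\]
Then for all $\epsilon\in(0,1)$,
\[
\big|\{\theta<\epsilon\}\cap\big((0,\tau)\times U_{1/2}\big)\big|\le\frac{C}{\log(1/\epsilon)} .
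\]
\end{Lem}

\begin{proof}
We may assume that $\lambda=\log(1/\epsilon)$ is large. Put $W=\log(1+\theta/\epsilon)$, so that $0\le W\le2\lambda$ in $U_1$. For $\Phi(\theta)=-W$ we have $\Phi''(\theta)|\nabla\theta|^2=|\nabla W|^2$. For a fixed cutoff $\eta$ with $0\le\eta\le1$, the right side of \eqref{eq:local} is at most $C(1+K)\|\eta\nabla W\|_{L^2}+CK\lambda$. Therefore
\begin{equation}\label{eq:logineq}
\frac d{dt}\int_U\eta^2W\ge\frac12\int_U\eta^2|\nabla W|^2-C(1+K^2)\lambda .
\end{equation}

First choose $\eta=1$ on $B_{1/2}$. Integrating \eqref{eq:logineq} gives
\begin{equation}\label{eq:gradW}
\int_0^\tau\int_{U_{1/2}}|\nabla W|^2\le C(1+K^2)\lambda .
\end{equation}
Next choose $\eta\in C_c^\infty(B_{1/2})$ with $\eta=1$ on $B_{1/4}$. Since $W\ge\lambda/2$ where $\theta\ge1/2$, we obtain for $t\le\tau$
\[
\int_{U_{1/2}}W(t)\ge\tfrac14|U_{1/4}|\lambda-C(1+K^2)\tau\lambda .
\]
Fix $\tau$ so small that the right side is at least $\frac18|U_{1/4}|\lambda$. The mean $\overline W(t)$ of $W(t)$ over $U_{1/2}$ is then at least $\kappa\lambda$, where $\kappa>0$ depends only on $\Omega$.

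On $\{\theta<\epsilon\}$ we have $W\le\log2$, and so $\overline W-W\ge\kappa\lambda/2$. The Poincar\'e inequality and \eqref{eq:gradW} now give
\[
\frac{\kappa^2\lambda^2}{4}\,\big|\{\theta<\epsilon\}\cap\big((0,\tau)\times U_{1/2}\big)\big|\le\int_0^\tau\int_{U_{1/2}}|W-\overline W|^2\le C(1+K^2)\lambda .\qedhere
\]
\end{proof}

We can now prove the H\"older estimate, with the flux restored.

\begin{Prop}\label{prop:holder}
There are $\beta\in(0,1/4]$ and $C$, depending on $K$, with the following property. Let $c$ be a bounded continuous solution of \eqref{eq:lin} on $[t_0-h,t_0]$, where $h\le1$, with a $K$-critical drift and $|a|\le A_*$. Then
\[
\|c(t_0)\|_{C^\beta(\Gamma)}\le Ch^{-\beta/2}\big(\sup|c|+A_*\big).
\]
\end{Prop}

\begin{proof}
Take $\tau$ from Lemma \ref{lem:log}. Choose $\epsilon$ so that the bound in that lemma is at most $\epsilon_0(K,\tau)$. Suppose that $\theta\in\mathcal S(K,\tau)$ takes values in $[0,1]$ on $(0,\tau)\times U_1$. After replacing $\theta$ by $1-\theta$ if necessary, the hypothesis of Lemma \ref{lem:log} holds. Proposition \ref{prop:small} then applies to $1-\theta/\epsilon$, and gives $\theta\ge\epsilon/2$ in $(\tau/2,\tau)\times U_{1/4}$.

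Fix $x_0\in\Gamma$, and set $Q_r=(t_0-\tau r^2,t_0)\times\Omega_r(x_0)$ for $r\le r_1:=\min\{r_0,\sqrt h\}$. By the previous paragraph, the zero flux solution
\[
\tilde c=S(\cdot,t_0-\tau r^2)\,c(t_0-\tau r^2)
\]
satisfies $\osc_{Q_{r/4}}\tilde c\le\mu\osc_{Q_r}\tilde c$, with $\mu=1-\epsilon/2$. Lemma \ref{lem:Linf} gives $|c-\tilde c|\le C_0A_*r^{1/2}$ in $Q_r$. Hence
\[
\osc_{Q_{r/4}}c\le\mu\osc_{Q_r}c+4C_0A_*r^{1/2}.
\]
Choose $\beta\le1/4$ with $4^\beta\mu<1$. Iteration yields $\osc_{Q_r}c\le C(r/r_1)^\beta(\sup|c|+A_*)$ for $r\le r_1$. Since $x_0\in\Gamma$ is arbitrary, the proposition follows.
\end{proof}

\section{Gradient Bounds for Subcritical Drifts}\label{S.grad}

Once the trace is H\"older continuous, \eqref{eq:point} improves the singularity of the drift from $\delta^{-1}$ to $\delta^{\beta-1}$. A drift of this size is a perturbation of the heat equation.

\begin{Lem}\label{lem:grad}
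Let $\beta\in(0,1)$ and $0<T\le\overline T$. Let $c$ solve \eqref{eq:lin} on $(0,T)$, with source $q$ and datum $c_0$. Suppose that the drift is admissible and that $|b|\le L\delta^{\beta-1}$ in $\Omega^{R+2}$. Set
\[
\mathcal N=\|c_0\|_{W^{1,\infty}(\Omega^{R+2})}+\|a\|_{L^\infty}+\|\delta^{1-\beta/2}q\|_{L^\infty((0,T)\times\Omega^{R+2})}+\|c\|_{L^2((0,T)\times\Omega^{R+2})}.
\]
Then $|c|+\ell^{-1}|\nabla c|\le C(\beta,L,R,\overline T)\,\mathcal N$ in $(0,T)\times\Omega^R$.
\end{Lem}

\begin{proof}
In the shell $R-1<|x|<R+2$, both $b$ and $q$ are bounded. Subtract from $c$ the heat flow of a Lipschitz extension of $c_0$. The classical interior estimates \cite[Chapters III--IV]{LSU} then give $|c|+|\nabla c|\le C\mathcal N$ for $R\le|x|\le R+1$.

Let $\chi\in C_c^\infty(B_{R+1})$ equal $1$ on $B_R$. The function $z=\chi c$ solves a Neumann problem in the bounded domain $D=\Omega^{R+2}$, with drift $b$. Its flux is $a$ on $\Gamma$ and zero on the outer sphere. Its source is
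\[
\tilde q=\chi q+c\,b\cdot\nabla\chi-2\nabla\chi\cdot\nabla c-c\Delta\chi,\qquad |\tilde q|\le C\mathcal N\delta^{\beta/2-1}.
\]

The Neumann heat kernel $H$ of $D$ satisfies
\[
|\nabla_x^kH(t,x,y)|\le Ct^{-(3+k)/2}e^{-|x-y|^2/(Ct)},\qquad k=0,1,\quad t\le\overline T;
\]
see \cite{EI}. Since $\int_DH\,dy=1$, the heat semigroup $e^{t\Delta}$ is bounded on $W^{1,\infty}(D)$ for $t\le\overline T$. Integrating the kernel bounds, we also find
\begin{gather}
\int_D\big(H+|\nabla_xH|\big)\,\delta(y)^{\beta/2-1}\,dy\le Ct^{-1+\beta/4},\label{eq:k1}\\
\int_0^T\int_\Gamma H\le C,\qquad \int_0^T\int_\Gamma|\nabla_xH|\le C\int_0^Te^{-\delta(x)^2/(Ct)}\,\frac{dt}t\le C\ell(x).\label{eq:k2}
\end{gather}

Consider Duhamel's equation
\[
\tilde z(t)=e^{t\Delta}(\chi c_0)+\int_0^t\int_\Gamma H(t-s,\cdot,y)\,a(s,y)\,dy\,ds+\int_0^te^{(t-s)\Delta}(\tilde q-b\cdot\nabla\tilde z)(s)\,ds
\]
in the space with norm $\sup e^{-\gamma t}(|\tilde z|+\ell^{-1}|\nabla\tilde z|)$. We have $|b|\ell\le CL\delta^{\beta/2-1}$. By \eqref{eq:k1}, the term containing $b$ therefore defines an operator of norm at most $CL\gamma^{-\beta/4}$. For large $\gamma$, the equation thus has a solution, and \eqref{eq:k1}--\eqref{eq:k2} give $|\tilde z|+\ell^{-1}|\nabla\tilde z|\le C\mathcal N$.

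The function $\delta^{\beta/2-1}$ belongs to the dual of $H^1(D)$, by the trace inequality on surfaces parallel to $\Gamma$. Hence $\tilde z$ is a weak solution of the same Neumann problem as $z$. Weak solutions are unique because $b\in L^\infty_tL^{7/2}(D)$. Thus $z=\tilde z$.
\end{proof}

Since $\ell\in L^p(\Omega^R)$ for all finite $p$, the lemma bounds $c(t)$ in $C^\sigma(\overline{\Omega^R})$ for every $\sigma<1$. Interpolating with the continuity in $L^2$, we see that $c$ is continuous in time with values in these spaces.

\begin{Cor}\label{cor:grad}
Let $c$ solve \eqref{eq:lin} on $[t_0-h,t_0]$, where $h\le1$, with $|c|\le B$ and $|a|\le A_*$. Suppose that the drift is admissible and that $|\varpi|+\delta^{1-\beta}|b_0|\le L$. Then
\[
|\nabla c(t_0)|\le C(\beta,L,h)(B+A_*)\,\ell\qquad\text{in }\Omega.
\]
If $c(t_0-h)\in W^{1,\infty}(\Omega)$, then $\ell^{-1}|\nabla c|$ is bounded on all of $[t_0-h,t_0]\times\Omega$.
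\end{Cor}

\begin{proof}
In $\Omega^R$, apply Lemma \ref{lem:grad} to $(t-t_0+h)c$. This function has zero datum and source $c$. For the last assertion, apply the lemma to $c$ itself.

For $|x|>R-1$, let $O(t)\in SO(3)$ be the flow of $\varpi(t)\times x$. The function $c(t,O(t)x)$ solves a heat equation whose drift is bounded by $L$. Interior gradient estimates on unit balls complete the proof.
\end{proof}

\section{Proof of Main Theorem}\label{S.proof}

We first cut off the slip when the trace is large in $C^{3/4}$, which makes the problem globally solvable by a contraction. The cutoff multiplies the drift by a factor between $0$ and $1$, so it does not affect the critical bound \eqref{eq:crit}. Our estimates then show that a sufficiently high cutoff is never reached.

For $\Lambda>0$, define
\[
\Pi_\Lambda g=\min\{1,\Lambda/\|g\|_{C^{3/4}(\Gamma)}\}\,g .
\]
This map is Lipschitz on $C^{3/4}(\Gamma)$, with constant $2$. Let $X_T$ be the space of functions $g\in C([0,T]\times\Gamma)$ that are bounded in $C^{3/4}(\Gamma)$. For $g\in X_T$, let $c^g$ solve \eqref{eq:lin} with
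\[
c^g(0)=c_0,\qquad b(t)=\Pe\,u[\Pi_\Lambda g(t)],\qquad a=A(x,g).
\]
By Proposition \ref{prop:flow} and Lemmas \ref{lem:Linf} and \ref{lem:grad}, the trace $\mathcal Tg$ of $c^g$ belongs to $X_T$. Moreover, $|c^g|\le B:=\|c_0\|_\infty+C_0A_*$, and $|\nabla c^g|\le C\ell$ in $\Omega^{R+2}$, uniformly in $g$.

\begin{Lem}\label{lem:contr}
There are $\kappa\in(0,1)$ and $C$, with $C$ depending on $\Lambda$, $T$ and the data, such that for $g_1,g_2\in X_T$ and $t\le T$,
\[
\|(\mathcal Tg_1-\mathcal Tg_2)(t)\|_{C^{3/4}(\Gamma)}\le C\Big(\int_0^tm^2\Big)^{\kappa/2}\Big(\sup_{[0,t]}m\Big)^{1-\kappa},
\]
where $m(s)=\|g_1(s)-g_2(s)\|_{C^{3/4}(\Gamma)}$.
\end{Lem}

\begin{proof}
Let $c_i$, $b_i$ and $a_i$ correspond to $g_i$. The difference $z=c_1-c_2$ has zero datum, drift $b_1$, flux $a_1-a_2$ and source $q=-(b_1-b_2)\cdot\nabla c_2$. By \eqref{eq:point} and the Lipschitz continuity of $A$,
\[
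|b_1-b_2|\le Cm\,(\delta^{-1/4}+|x|),\qquad |a_1-a_2|\le Cm.
\]
Let $\zeta>0$ be a smooth radial weight, equal to $1$ on $B_{R+2}$ and to $e^{-|x|}$ for large $|x|$. Testing with $\zeta z$ gives
\[
\frac12\frac d{dt}\int_\Omega\zeta z^2+\int_\Omega\zeta|\nabla z|^2=\int_\Omega\Big(\frac{z^2}2b_1-z\nabla z\Big)\cdot\nabla\zeta+\int_\Omega c_2(b_1-b_2)\cdot\nabla(\zeta z)+\int_\Gamma z(a_1-a_2).
\]
Since $\zeta$ is radial and constant near $\Gamma$, we have $|b_1\cdot\nabla\zeta|\le C\zeta$. Also $|c_2|\le B$ and $\int\zeta|b_1-b_2|^2\le Cm^2$. The trace inequality, Young's inequality and Gronwall's lemma give
\[
\|z(t)\|_{L^2(\Omega^{R+2})}^2\le C\int_0^tm^2 .
\]

In $\Omega^{R+2}$ we have $|q|\le Cm\,\delta^{-1/4}\ell$. Lemma \ref{lem:grad}, with $\beta=3/4$, therefore yields
\[
\|z(t)\|_{C^{7/8}(\overline{\Omega^R})}\le C\sup_{[0,t]}m.
\]
The lemma follows by interpolation between $L^2$ and $C^{7/8}$.
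\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equip $X_T$ with the norm $\sup_te^{-\gamma t}\|g(t)\|_{C^{3/4}(\Gamma)}$. By Lemma \ref{lem:contr}, the Lipschitz constant of $\mathcal T$ is at most $C\gamma^{-\kappa/2}$. Hence $\mathcal T$ has a unique fixed point for each $T$, and the problem with cutoff has a unique global solution $c_\Lambda$.

On a given interval $[0,T]$, the trace of any regular solution is a fixed point of $\mathcal T$ once $\Lambda$ is large. This proves uniqueness. For existence we need a bound that is independent of the cutoff.

\begin{Claim}\label{cl:apriori}
Let $0<h\le\min\{1,t\}$, and suppose that $|c_\Lambda|\le B'$ on $[t-h,t]\times\Omega$. Then
\[
\|\ell^{-1}\nabla c_\Lambda(t)\|_\infty+\|c_\Lambda(t)\|_{C^{3/4}(\Gamma)}\le C_*,
\]
where $C_*$ depends only on $\Omega$, $\Pe[M]$, $A_*$, $B'$ and $h$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{cl:apriori}]
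By Proposition \ref{prop:flow}, the drift is $K$-critical on $[t-h,t]$, with $K=C\,\Pe[M]B'$. Proposition \ref{prop:holder} bounds $c_\Lambda(s)$ in $C^\beta(\Gamma)$ for $s\in[t-h/2,t]$. Estimate \eqref{eq:point}, with $\sigma=\beta$, now verifies the hypothesis of Corollary \ref{cor:grad} on this interval. The corollary gives the gradient bound, and the H\"older bound follows from it. None of the constants depends on $\Lambda$.
\end{proof}

Choose $\Lambda_0>\|c_0\|_{C^{3/4}(\Gamma)}$. By continuity in time, there is $h\in(0,1]$ such that $\|c_{\Lambda_0}(t)\|_{C^{3/4}(\Gamma)}\le\Lambda_0$ for $t\le h$. By uniqueness of the fixed point, $c_\Lambda=c_{\Lambda_0}$ on $[0,h]$ for every $\Lambda\ge\Lambda_0$.

Take $C_*$ from the claim, for this $h$ and $B'=B$, and set $\Lambda=\max\{\Lambda_0,C_*\}$. The cutoff is then inactive at all times, so $c=c_\Lambda$ is a global regular solution.

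The bounds \eqref{eq:thm1} come from Lemma \ref{lem:Linf} and \eqref{eq:point}. The bound \eqref{eq:thm2} follows from the claim for $t\ge h$, and from the last assertion of Corollary \ref{cor:grad} for $t\le h$. By \eqref{eq:nash} and Lemma \ref{lem:Linf}, we have $\|c(s)\|_\infty\le C(1+A_*)$ for $s\ge\|c_0\|_2^{4/3}$. Applying the claim with this value of $B'$ and with $h=1$ gives the stated dependence of $C_1$ at large times.

Finally, suppose that $M$ and $A$ are smooth. We work on compact subsets of $(0,\infty)\times\overline\Omega$, and write $\mathcal C^\nu$ for the parabolic H\"older class of order $\nu$. The trace of $c$ is bounded in $C^\sigma(\Gamma)$ for every $\sigma<1$. By \eqref{eq:point} and \eqref{eq:thm2}, the term $u\cdot\nabla c$ therefore belongs to $L^p$ for every finite $p$. The regularity theory of the Neumann problem for the heat equation \cite{LSU,Li} shows first that $c$, and hence $A(x,c)$, is H\"older continuous in space and time. It then shows that $c\in\mathcal C^\nu$ for some $\nu>1$.

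The Stokes solution operator is bounded from $C^\alpha(\Gamma)$ to $C^\alpha(\overline{\Omega^R})$ for every non-integer $\alpha>0$. This follows from the Schauder estimates, the maximum modulus theorem \cite{MR} and interpolation. The operator is linear and independent of time. Hence $c\in\mathcal C^\nu$ with $\nu>1$ implies $u\in\mathcal C^{\nu-1-\epsilon}$ for every small $\epsilon>0$. The parabolic Schauder estimates then give $c\in\mathcal C^{\nu+1-\epsilon}$. By induction, $c$ and $u$ are smooth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:steady}]
Take $c_0=0$, and regard $g\in C^{3/4}(\Gamma)$ as a time independent element of $X_T$. The problem for $c^g$ is autonomous, so for $h\le1$,
\[
c^g(t+h)-c^g(t)=S(t,0)\,c^g(h),\qquad \|c^g(h)\|_1\le|\Gamma|A_*.
\]
By \eqref{eq:nash}, $c^g(t)$ converges in $L^\infty$ to a limit $c^g_\infty$ as $t\to\infty$, uniformly in $g$.

Corollary \ref{cor:grad} bounds the traces of $c^g(t)$ in $C^{7/8}(\Gamma)$, uniformly in $g$ and in $t\ge1$. Together with Lemma \ref{lem:contr}, this shows that the map $g\mapsto c^g_\infty|_\Gamma$ is continuous on $C^{3/4}(\Gamma)$ and has relatively compact range. Schauder's theorem provides a fixed point $g$.

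We now remove the cutoff. Lemma \ref{lem:Linf} gives $\|g\|_{L^\infty}\le C_0A_*$, so the drift is $K$-critical with $K$ independent of $\Lambda$. Applying Proposition \ref{prop:holder} to $c^g$ and letting $t\to\infty$, we bound $g$ in $C^\beta(\Gamma)$. By \eqref{eq:point} and Corollary \ref{cor:grad}, it follows that $|\nabla c^g_\infty|\le C\ell$ and $\|g\|_{C^{3/4}(\Gamma)}\le C$, with $C$ independent of $\Lambda$. Thus $\Pi_\Lambda g=g$ when $\Lambda$ is large.

Averaging the weak formulation over $[t,t+1]$ and letting $t\to\infty$ shows that $c^g_\infty$ is a steady solution. The energy identity gives $\int_0^T\|\nabla c^g\|_2^2\,dt\le CT$. Hence $\|\nabla c^g(t)\|_2$ is bounded along a sequence of times tending to infinity. By \eqref{eq:sob} and lower semicontinuity, $\nabla c^g_\infty\in L^2$ and $c^g_\infty\in L^6$.
\end{proof}

\end{document}
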